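# Boundary layers and vanishing viscosity in the Neumann problem for scalar conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the total flux is prescribed on the boundary, solutions of a viscous scalar conservation law need not stay bounded as the viscosity $\kappa$ vanishes. A finite mass can be stored in a boundary layer and released later. The existing multidimensional theory excludes this by assumption. We determine the limit for every saturating flux $f(t,x,u)$ and all non-negative integrable data, on smooth bounded domains in any dimension. The stored mass becomes a second unknown, which evolves as a queue at each boundary point, and the resulting system is well posed. No non-degeneracy of the flux and no strong traces are needed. For fluxes of linear growth, we show that the limit can fail to exist.

**Contents.** 1. Introduction. 2. Construction of the approximate solutions. 3. Vanishing viscosity limit and proof of Theorem 1.2. 4. The inner problem. 5. Rigidity of the outer problem.

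## 1. Introduction

We study conservation laws with a prescribed flux at the boundary. A first example is
$$
\partial_t u+\partial_x\frac{u}{1+u}=\kappa\,\partial_x^2u,\qquad 0<x<1, \tag{1.1}
$$
with mass injected at a rate $s(t)\ge0$ at $x=0$ and no flux at $x=1$. Convection carries less than one unit of mass per unit time, so when $s>1$ the excess must wait in a thin layer at $x=0$. As $\kappa\to0^+$, one expects the mass $b(t)$ of this layer to satisfy $\dot b=s-1$ while $b>0$. Such point queues are usually added to traffic and supply chain models as a modeling assumption [10, 11, 19].

More generally, let $\Omega\subset\mathbb R^d$ be a smooth bounded domain with outer normal $n$. Put $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. We consider
$$
\partial_tu^\kappa+\operatorname{div}f(t,x,u^\kappa)=\kappa\Delta u^\kappa\ \text{ in }Q,\qquad
\big(\kappa\nabla u^\kappa-f(t,x,u^\kappa)\big)\cdot n=s\ \text{ on }\Sigma, \tag{1.2}
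$$
with $u^\kappa,s\ge0$. The choice $s=0$ is the zero-flux problem.

*Saturating fluxes.* We assume that $f:[0,T]\times\overline\Omega\times[0,\infty)\to\mathbb R^d$ is smooth and that
$$
f(t,x,0)=0,\qquad |\partial_uf|+|\nabla_{t,x}\partial_uf|\le\omega(u), \tag{1.3}
$$
where $\omega$ is bounded, continuous and integrable. Then $f$ is bounded and extends continuously to $u=\infty$. Examples are $V(t,x)u/(1+u)$, the Buckley–Leverett flux, and every smooth flux that vanishes at $u=0$ and for large $u$. We often omit the arguments $t,x$.

*Earlier work.* For Dirichlet data, the vanishing viscosity limit was identified by Bardos, le Roux and Nédélec [4] and by Otto [16]. Bürger, Frid and Karlsen [7] treated the zero-flux problem for non-degenerate fluxes $f(u)$ with $f(0)=f(u_{\max})=0$, using the strong traces of [18]. See [2] for degenerate diffusion, and [15] for interface problems without non-degeneracy. Andreianov and Sbihi [3] developed a theory of general dissipative boundary conditions, in which the effective condition is a monotone graph relating the trace of $u$ to the flux. The convergence results of [2, 3, 7] assume conditions that bound $u^\kappa$ uniformly in $\kappa$, and hence prevent the layer from carrying mass.

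More is available when $d=1$. The primitive of $u^\kappa$ then solves a Hamilton–Jacobi equation, and stored mass corresponds to the loss of Dirichlet data studied in [5]. Bertsch, Smarrazzo, Terracina and Tesei [6] treat Dirac masses for bounded fluxes on the line, where a mass acts on its neighbors as an infinite Dirichlet datum. To our knowledge, the limit of (1.2) for $d\ge2$ was not known in the absence of a uniform bound, even for $f=f(u)$ and $s=0$.

*The limiting system.* Near $\partial\Omega$ write $x=y-r\,n(y)$, where $y\in\partial\Omega$ and $r$ is the distance to the boundary. For $\xi,k\in[0,\infty]$, set
$$
\phi(t,y,\xi)=f(t,y,\xi)\cdot n(y),\qquad \Phi(t,y,k)=\min_{k\le\xi\le\infty}\phi(t,y,\xi).
$$
A stationary layer $U(r)$ with outer state $u$ solves $\kappa U'=\phi(u)-\phi(U)$. To carry mass it must climb to arbitrarily large values, which requires $\phi(\xi)\ge\phi(u)$ for all $\xi\ge u$. This suggests the following system for the bulk density $u(t,x)$ and the surface density $b(t,y)\ge0$:
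$$
\partial_tu+\operatorname{div}f(u)=0,\qquad \partial_tb=\phi(u)+s,\qquad \phi(u)=\Phi(u)\ \text{ where }b>0. \tag{1.4}
$$
We formulate it without traces. Write $z_\pm=\max(\pm z,0)$, and let $\operatorname{div}_xf$ denote the divergence at fixed $u$.

**Definition 1.1.** A pair of non-negative functions $u\in L^\infty(0,T;L^1(\Omega))$, $b\in L^\infty(0,T;L^1(\partial\Omega))$ is an *entropy solution* of (1.4) with data $(u_0,b_0,s)$ if, for all $0\le\varphi\in C_c^\infty([0,T)\times\overline\Omega)$ and all $k\ge0$,
$$
\int_Q\big(u\,\partial_t\varphi+f(u)\cdot\nabla\varphi\big)+\int_\Sigma(b\,\partial_t\varphi+s\varphi)+\int_\Omega u_0\varphi(0)+\int_{\partial\Omega}b_0\varphi(0)=0, \tag{1.5}
$$
$$
\begin{aligned}
&\int_Q\mathbf 1_{\{u<k\}}\Big[(k-u)\partial_t\varphi+(f(k)-f(u))\cdot\nabla\varphi+\varphi\operatorname{div}_xf(k)\Big]\\
&\qquad+\int_\Omega(k-u_0)_+\varphi(0)+\int_{\Sigma\cap\{b=0\}}(\phi(k)+s)_-\,\varphi\ \ge0 .
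\end{aligned}\tag{1.6}
$$

To allow for mass that starts on the boundary, fix $0\le\Theta\in C_c^\infty((0,1))$ with integral one. Put $\Theta^\kappa(r)=\kappa^{-1/2}\Theta(r/\sqrt\kappa)$, and supplement (1.2) with
$$
u^\kappa(0,x)=u_0(x)+b_0(y)\Theta^\kappa(r). \tag{1.7}
$$
For a measure $\mu$ on $\overline\Omega$, let $\|\mu\|_{\rm FM}=\sup\{\int\varphi\,d\mu:\|\varphi\|_{W^{1,\infty}}\le1\}$ be the Fortet–Mourier norm.

**Theorem 1.2.** *Assume (1.3), and let $u_0\in L^1(\Omega)$, $b_0\in L^1(\partial\Omega)$ and $s\in L^1(\Sigma)$ be non-negative. Then (1.4) has a unique entropy solution $(u,b)$. As $\kappa\to0^+$, the solutions of (1.2), (1.7) converge to $u$ in $L^1((0,T)\times K)$ for every compact $K\subset\Omega$. After changing $(u,b)$ on a null set of times,*
$$
\sup_{0\le t\le T}\big\|u^\kappa(t)\,dx-u(t)\,dx-b(t)\,dS\big\|_{\rm FM}\to0. \tag{1.8}
$$
*Any two entropy solutions satisfy*
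$$
\int_\Omega(u-\tilde u)_+(t)+\int_{\partial\Omega}(b-\tilde b)_+(t)\le\int_\Omega(u_0-\tilde u_0)_++\int_{\partial\Omega}(b_0-\tilde b_0)_++\int_0^t\!\!\int_{\partial\Omega}(s-\tilde s)_+ . \tag{1.9}
$$

If $s=b_0=0$, $f(t,x,u_{\max})=0$ and $u_0\le u_{\max}$, then $u^\kappa\le u_{\max}$ and $b=0$. After a cutoff of $f$ at large $u$, the theorem therefore also gives convergence in the setting of [7] for every smooth flux, including degenerate and $(t,x)$-dependent ones.

The integrability of $\omega$ cannot simply be dropped.

**Proposition 1.3.** *On the unit disc there is a smooth flux $f(x,u)$, with $f(x,0)=0$ and with $\partial_uf$ and $\nabla_x\partial_uf$ bounded, and a smooth $s\ge0$, such that the solutions of (1.2) with zero initial data have no weak limit at $t=1$ as $\kappa\to0^+$.*

Our approach comes from the work of Albritton, Ohm and Yastrzhembskiy [1] on one-dimensional run-and-tumble models. They take the mass of the layer as an unknown, glue an inner solution to an outer one, and control the error through the *mass variable*
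$$
m(t,r)=\int_0^rW(t,r')\,dr', \tag{1.10}
$$
where $W$ is the density. This variable hardly sees the shape of the layer. That feature is essential here, because our layer has no explicit profile. We let $W$ solve a one-dimensional problem along a normal, and use a function of $m$ as a weight in an entropy inequality. This shows that a layer of positive mass, whatever its shape, can be glued to its outer state as an approximate subsolution.

Two further difficulties appear when $d\ge2$. First, the stored mass might gather on a small part of the wall and leave the rest empty. We exclude this by comparing $u^\kappa$ with one-dimensional layers on boundary cells of diameter $\kappa^{1/3}$. Second, we have no strong compactness. We instead pass to the lower edge of the support of the Young measure, much as one takes half-relaxed limits in [5], and show that this edge and its queue already contain all the mass. That step builds on the measure-valued and kinetic methods of [8, 14, 17] and on the treatment of weak traces in [12].

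### 1.1. Discussion and further questions

*(i) Memory.* The variable $b$ cannot be replaced by a local boundary condition of the type in [3]. In (1.1) we have $\Phi\equiv-1$ at $x=0$. Start from zero data, let $s$ equal either $1$ or $2$ for $t<1$, and let $s=0$ afterwards. By uniqueness, both choices give the same $u$ up to $t=1$. By (2.8) below, the queues at that time are $0$ and $1$. During $1<t<2$ the first wall emits nothing, while the second emits at unit rate.

*(ii) Unbounded fluxes.* In Proposition 1.3 the layer slides along the wall at a speed that depends on $\kappa$. We do not treat unbounded fluxes with regular behavior at infinity. For asymptotically linear fluxes, we expect a transport term in the equation for $b$.

*(iii) Rates.* The boundary layer estimates are quantitative, but the argument in Section 5 is not. We obtain no rate in (1.8).

## 2. Construction of the approximate solutions

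We first state what we need about the inner and outer problems, postponing the proofs to Sections 4 and 5. We then estimate the residual of the glued solutions.

Enlarging $\omega$, we assume $\omega(\xi)\ge(1+\xi)^{-3/2}$. We write $a=\partial_uf$ and $\phi'=\partial_\xi\phi$. A *cutoff* is a smooth non-increasing function $\zeta$ that equals $1$ near $0$ and vanishes on $[1,\infty)$, and $\zeta_\eta(r)=\zeta(r/\eta)$. The normal and tangential length scales are
$$
\ell=\kappa^{2/5},\qquad h=\kappa^{1/3}.
$$

### 2.1. The inner problem

Fix $0\le t_0<t_1\le T$, a number $\beta_0\ge0$, and smooth functions $k,\sigma\ge0$ on $[t_0,t_1]$. They represent an initial mass, an outer state and an inflow. The predicted mass of the layer is
$$
\beta(t,y)=\beta_0+\int_{t_0}^t\big[\Phi(\tau,y,k(\tau))+\sigma(\tau)\big]\,d\tau. \tag{2.1}
$$
For $y\in\partial\Omega$, let $W=W_y(t,r)$ solve
$$
\begin{gathered}
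\partial_tW=\partial_rj,\qquad j=\phi(t,y,W)+\kappa\,\partial_rW,\qquad 0<r<\ell,\\
j|_{r=0}=-\sigma,\qquad W|_{r=\ell}=k,\qquad W|_{t=t_0}=k(t_0)+\beta_0\Theta^\kappa .
\end{gathered}\tag{2.2}
$$
By standard parabolic theory [13], there is a unique solution $W\ge0$ in $L^2_tH^2_r\cap H^1_tL^2_r$.

**Proposition 2.1.** *Let $\delta>0$. For small $\kappa$, and uniformly among the points $y$ with $\min_t\beta(t,y)\ge\delta$,*
$$
\sup_t\int_0^\ell W\,dr\le C,\qquad \iint\omega(W)|\partial_rW|\le C\sqrt{\ell/\kappa},\qquad \kappa\iint|\partial_rW|\le C\kappa^{1/3}, \tag{2.3}
$$
$$
\int_{t_0}^{t_1}\kappa\,\big(\partial_rW(t,\ell)\big)_+\,dt\le C\ell. \tag{2.4}
$$

### 2.2. The outer problem

A *profile* is a measurable function with values in $[0,1]$ that is non-increasing in an additional variable $\xi>0$. A function $\Psi\in C_c^\infty([0,T)\times\overline\Omega\times[0,\infty))$ is *admissible* if $\partial_\xi\Psi\le0$. In particular, admissible functions are non-negative. The vector field
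$$
D=\partial_t+a(t,x,\xi)\cdot\nabla_x-\operatorname{div}_xf(t,x,\xi)\,\partial_\xi
$$
is divergence free and tangent to $\{\xi=0\}$. For profiles $g$ on $Q$ and $G$ on $\Sigma$, put
$$
\mathcal I[g,G](\Psi)=\int_{Q\times\mathbb R_+}g\,D\Psi+\int_{\Omega\times\mathbb R_+}\mathbf 1_{\{\xi<u_0\}}\Psi|_{t=0}-\int_{\Sigma\times\mathbb R_+}\phi'\,G\,\Psi .
$$
We call $g$ a *kinetic supersolution* if $\mathcal I\le0$ for all admissible $\Psi$ that vanish near $\partial\Omega$.

**Lemma 2.2 (Weak traces).** *Let $g$ be a kinetic supersolution. There is a profile $G$ on $\Sigma$ such that, for every cutoff $\zeta$, the averages $G_\eta=-\int\zeta_\eta'(r)\,g\,dr$ satisfy*
$$
\phi'G_\eta\overset{*}{\rightharpoonup}\phi'G\quad\text{in }L^\infty(\Sigma\times\mathbb R_+)\quad\text{as }\eta\to0. \tag{2.5}
$$
*For any such $G$, we have $\mathcal I[g,G](\Psi)\le0$ for all admissible $\Psi$. Moreover, $\tau^{-1}\int_0^\tau(1-g)\,dt\to0$ in $L^1(\{(x,\xi):0<\xi<u_0(x)\})$ as $\tau\to0$.*

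We call any such $G$ a *trace* of $g$, and define on $\Sigma$
$$
J=\int_0^\infty\phi'G\,d\xi,\qquad A(k)=\int_0^k\phi'(1-G)\,d\xi,\qquad \lambda=\big|\{\xi>0:G=1\}\big|\in[0,\infty]. \tag{2.6}
$$
Thus $J$ is the outward flux of mass, and $A(k)$ is the outward flux of $(k-u)_+$. Note that $A(\lambda)=0$. We can write $G(\xi)=\nu((\xi,\infty])$ for a probability measure $\nu$ on $[\lambda,\infty]$, so
$$
J=\int\phi\,d\nu\ge\Phi(\lambda). \tag{2.7}
$$

The queue fed by the state $\lambda$ is given by the Skorokhod reflection formula
$$
\underline b(t,y)=z(t,y)+\max_{\tau\le t}z(\tau,y)_-,\qquad z=b_0+\int_0^t\big(\Phi(\lambda)+s\big)\,d\tau. \tag{2.8}
$$
For almost every $y$, it is the smallest non-negative absolutely continuous function with initial value $b_0$ and derivative at least $\Phi(\lambda)+s$. Its derivative equals $\Phi(\lambda)+s$ almost everywhere on $\{\underline b>0\}$.

**Proposition 2.3 (Rigidity).** *Let $g$ be a kinetic supersolution with trace $G$, and let $u=\int_0^\infty g\,d\xi$. Suppose that a function $b\ge0$ satisfies*
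$$
b=b_0+\int_0^t(J+s)\,d\tau,\qquad
\int_\Omega u(t)+\int_{\partial\Omega}b(t)=\int_\Omega u_0+\int_{\partial\Omega}b_0+\int_0^t\!\!\int_{\partial\Omega}s \tag{2.9}
$$
*for almost every $t$. Suppose also that, almost everywhere on $\Sigma$ and for all $k\ge0$,*
$$
A(k)\ge0\quad\text{if}\quad\phi(k)+s\ge0\quad\text{or}\quad\underline b>0. \tag{2.10}
$$
*Then $g=\mathbf 1_{\{\xi<u\}}$ and $b=\underline b$.*

### 2.3. The boundary layer error

Fix the data of Section 2.1 and a smooth function $\varphi\ge0$ on $\partial\Omega$, compactly supported in the open set
$$
\mathcal O=\{y\in\partial\Omega:\ \min_t\beta(t,y)>0\}.
$$
Take a smooth partition of unity $\{\varrho_i\}$ on $\partial\Omega$ whose supports have diameter at most $h$ and bounded overlap, with $|\nabla^p\varrho_i|\le Ch^{-p}$ for $p\le2$. Keep those indices for which $\operatorname{supp}\varrho_i$ meets $\operatorname{supp}\varphi$, and choose $y_i$ in the intersection. For fixed small $\eta>0$, define
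$$
w_i(t,x)=\begin{cases}W_{y_i}(t,r),&r<\ell,\\ k(t),&\text{elsewhere},\end{cases}
\qquad \psi_i(x)=\varphi(y)\varrho_i(y)\zeta_\eta(r).
$$
The residual and the inflow of a function $w$ are
$$
\mathcal R[w]=\partial_tw+\operatorname{div}f(t,x,w)-\kappa\Delta w,\qquad s[w]=(\kappa\nabla w-f(w))\cdot n .
$$

**Lemma 2.4 (Residual bounds).** *For small $\kappa$, we have $|s[w_i]-\sigma|\le Ch$ on $\operatorname{supp}\varrho_i$. The residual $\mathcal R[w_i]$ is a measure on $(t_0,t_1)\times\Omega$, and*
$$
\sum_i\int\psi_i\,d\mathcal R[w_i]_+\le C\eta+C\kappa^{1/30}.
$$

*Proof.* The first claim follows from $s[w_i]=\sigma+\phi(t,y_i,W)-\phi(t,y,W)$, where $W=W_{y_i}$.

For $r>\ell$ the residual is $\dot k+\operatorname{div}_xf(k)$, which is bounded. For $r<\ell$, since $\nabla r=-n(y)$, it equals
$$
\operatorname{div}_xf(W)+\big[\phi'(t,y_i,W)-a(t,x,W)\cdot n(y)-\kappa\Delta r\big]\partial_rW .
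$$
On $\operatorname{supp}\psi_i$ the bracket is bounded by $Ch\,\omega(W)+C\kappa$. Finally, the residual has surface density $\kappa\,\partial_rW(t,\ell)$ on $\{r=\ell\}$. By Proposition 2.1, the sum is at most
$$
C\big(\eta+h\sqrt{\ell/\kappa}+\kappa^{1/3}+\ell\big),
$$
and $h\sqrt{\ell/\kappa}=\kappa^{1/30}$. ∎

## 3. Vanishing viscosity limit and proof of Theorem 1.2

For square integrable data, (1.2) has a unique weak solution in $L^2_tH^1_x\cap C_tL^2_x$ [13]. It is non-negative, and two solutions satisfy
$$
\int_\Omega(u^\kappa-\tilde u^\kappa)_+(t)\le\int_\Omega(u^\kappa-\tilde u^\kappa)_+(0)+\int_0^t\!\!\int_{\partial\Omega}(s-\tilde s)_+. \tag{3.1}
$$
For integrable data, $u^\kappa\in C_tL^1_x$ is defined by density.

We use the local form of (3.1), which is Kato's inequality. Let $w$ be a non-negative constant or one of the $w_i$, and let $\psi(x)\ge0$ be smooth with $\partial_n\psi=0$. Then
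$$
\begin{aligned}
\Big[\int_\Omega(w-u^\kappa)_+\psi\Big]_{t_0}^{t_1}\le{}&\int_{t_0}^{t_1}\!\!\int_\Omega\Big[\big(f(w)-f(u^\kappa\wedge w)\big)\cdot\nabla\psi+\kappa(w-u^\kappa)_+\Delta\psi\Big]\\
&+\int\psi\,d\mathcal R[w]_++\int_{t_0}^{t_1}\!\!\int_{\partial\Omega}(s[w]-s)_+\psi .
\end{aligned}\tag{3.2}
$$
To prove (3.1) and (3.2), test the difference of the equations with $\psi\min\{(w-u^\kappa)_+/\varepsilon,1\}$, discard the dissipation, and let $\varepsilon\to0$. The remaining convective error is bounded by $C\int_{\{0<w-u^\kappa<\varepsilon\}}|\nabla(w-u^\kappa)|$ and tends to zero. All inequalities for $u^\kappa$ in this section are stable under $L^1$ limits, so they hold for integrable data.

**Lemma 3.1 (Weak limits).** *Every sequence $\kappa\to0$ has a subsequence along which $\mathbf 1_{\{\xi<u^\kappa\}}$ converges weakly-$*$ to a kinetic supersolution $g$, and (1.8) holds with $u=\int g\,d\xi$ and a function $b\ge0$ satisfying (2.9). Identity (1.5) holds with $\int ag\,d\xi$ in place of $f(u)$. The $u^\kappa$ are equi-integrable on $(0,T)\times K$ for every compact $K\subset\Omega$.*

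*Proof.* Let $\Psi$ be admissible and vanish near $\partial\Omega$. Testing (1.2) with $\Psi(t,x,u^\kappa)$ and using $\partial_\xi\Psi\,|\nabla u^\kappa|^2\le0$ gives, for small $\kappa$,
$$
\int\mathbf 1_{\{\xi<u^\kappa\}}(D\Psi+\kappa\Delta_x\Psi)+\int\mathbf 1_{\{\xi<u_0\}}\Psi|_{t=0}\le0 .
$$
So any weak-$*$ limit $g$ is a kinetic supersolution. Since $\omega$ is integrable, $f(u^\kappa)\overset{*}{\rightharpoonup}\int ag\,d\xi$.

If $\partial_n\psi=0$, then
$$
\frac d{dt}\int_\Omega u^\kappa\psi=\int_\Omega\big(f(u^\kappa)\cdot\nabla\psi+\kappa u^\kappa\Delta\psi\big)+\int_{\partial\Omega}s\psi. \tag{3.3}
$$
Hence the masses are bounded. Such $\psi$ are dense in $C(\overline\Omega)$, so by the Arzelà–Ascoli theorem a subsequence of $u^\kappa(t)\,dx$ converges in the FM norm, uniformly in $t$, to measures $\mu(t)\ge0$.

For $0\le\psi\in C_c^\infty(\Omega)$, the entropy inequality for $(u^\kappa-k)_+$ and the boundedness of $f$ and $\operatorname{div}_xf$ give, for small $\kappa$,
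$$
\int(u^\kappa(t)-k)_+\psi\le\int(u_0-k)_+\psi+C_\psi\Big(\kappa+\int_0^t|\{u^\kappa>k\}|\,d\tau\Big).
$$
The last integral is $O(1/k)$. This proves equi-integrability. It also shows that $\mu(t)|_\Omega$ has a density $u(t)$, equal to $\int g\,d\xi$ for almost every $t$.

Now take $\psi=\varphi(y)\zeta_\eta(r)$ in (3.3), integrate in time, and let $\kappa\to0$ and then $\eta\to0$. By (2.5), $\mu(t)|_{\partial\Omega}$ has density $b=b_0+\int_0^t(J+s)$. The choice $\psi=1$ completes (2.9).

The weak form of (1.2) yields the stated version of (1.5) when $\partial_n\varphi=0$. A general $\varphi$ is approximated by $\varphi+\zeta_\eta(r)[\varphi(t,y)-\varphi(t,x)]$, whose gradients are bounded and converge pointwise in $\Omega$. ∎

Fix such a subsequence and a trace $G$ of $g$. We must verify (2.10). For continuous $k(t)\ge0$ and smooth $\varphi(y)$, (2.5) gives
$$
\lim_{\eta\to0}\lim_{\kappa\to0}\int_{t_0}^{t_1}\!\!\int_\Omega\big(f(k)-f(u^\kappa\wedge k)\big)\cdot\nabla(\varphi\zeta_\eta)=\int_{t_0}^{t_1}\!\!\int_{\partial\Omega}A(t,y,k(t))\,\varphi. \tag{3.4}
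$$
Apply (3.2) with a constant $w=k$ and $\psi=\varphi\zeta_\eta$. Since $s[k]=-\phi(k)$ and $t_0,t_1,\varphi$ are arbitrary, we obtain
$$
A(k)\ge-(\phi(k)+s)_- \tag{3.5}
$$
almost everywhere. By continuity, the exceptional set can be chosen independently of $k$. This is the first case of (2.10). The second case requires the layers.

**Proposition 3.2 (Comparison with the layers).** *For the data of Section 2.1 and almost every $y\in\mathcal O$,*
$$
\int_{t_0}^{t_1}A(t,y,k(t))\,dt\ge-\big(\beta_0-b_0(y)\mathbf 1_{\{t_0=0\}}\big)_+-\int_{t_0}^{t_1}\big(\sigma(t)-s(t,y)\big)_+dt. \tag{3.6}
$$

*Proof.* Apply (3.2) to $w_i,\psi_i$, sum over $i$, and discard the non-negative terms at time $t_1$. Use $u^\kappa\ge0$ if $t_0>0$, and (1.7) if $t_0=0$. This gives
$$
\sum_i\int_\Omega(w_i-u^\kappa)_+(t_0)\,\psi_i\le\int_{\partial\Omega}\big(\beta_0-b_0\mathbf 1_{\{t_0=0\}}\big)_+\varphi+C\eta+C\sqrt\kappa .
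$$

In $\{r<\ell\}$, the convective terms sum to $O(\ell/h)=O(\kappa^{1/15})$, because $f$ is bounded. By the first bound in (2.3), the diffusive terms there sum to $O(\kappa/h^2)=O(\kappa^{1/3})$.

In $\{r>\ell\}$, all the $w_i$ equal $k$, and $\sum_i\psi_i=\varphi\zeta_\eta$. So the derivatives of the $\varrho_i$ cancel. The convective terms add up to the integral on the left of (3.4), with an error $O(\ell)$, and the diffusive terms add up to $O_\eta(\kappa)$.

By Lemma 2.4, the remaining terms are at most $\iint(\sigma-s)_+\varphi+C\eta+C\kappa^{1/30}$. Letting $\kappa\to0$ and then $\eta\to0$, we obtain (3.6) integrated against $\varphi$. Since $\varphi\ge0$ is arbitrary, the claim follows. ∎

**Corollary 3.3.** *Almost everywhere on $\{\underline b>0\}$, we have $A(\xi)\ge0$ for all $\xi\ge0$.*

*Proof.* Use Proposition 3.2 for rational $t_0,t_1,\beta_0$, and for $k,\sigma$ in a countable set of smooth functions that is dense among the non-negative functions in $L^1(0,T)$. Fix $y$ outside the resulting null sets, with $s(\cdot,y)$ integrable.

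The functions $A$ and $\Phi$ are bounded, and continuous in $k\in[0,\infty]$. We may therefore approximate $s(\cdot,y)$ by $\sigma$ in $L^1$, approximate any measurable $k$ almost everywhere, and approximate $\beta_0$ from above. For all $t_0<t_1$, $\beta_0\ge0$ and measurable $k:[t_0,t_1]\to[0,\infty]$, we conclude that
$$
\min_{t_0\le t\le t_1}\Big[\beta_0+\int_{t_0}^t(\Phi(k)+s)\Big]\ge0
\quad\Longrightarrow\quad
\int_{t_0}^{t_1}A(k)\,dt\ge-\big(\beta_0-b_0\mathbf 1_{\{t_0=0\}}\big)_+. \tag{3.7}
$$

Suppose that $\underline b(t_*,y)>0$, with $0<t_*<T$. Let $t_0$ be the last zero of $\underline b(\cdot,y)$ before $t_*$, or $t_0=0$ if there is none. Put $\beta_0=\underline b(t_0,y)$, so that the right side of (3.7) vanishes. Take $k=\lambda$ on $[t_0,t_*]$ and $k=\xi$ on $(t_*,t_*+\tau]$.

The bracket in (3.7) equals $\underline b$ up to time $t_*$. It stays positive afterwards if $\tau$ is small. Since $A(\lambda)=0$, we get
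$$
\int_{t_*}^{t_*+\tau}A(t,y,\xi)\,dt\ge0 .
$$
Lebesgue differentiation gives the claim for rational $\xi$, and continuity gives it for all $\xi$. ∎

*Proof of Theorem 1.2.* We first relate (1.6) to $\mathcal I$. Let $E_k(\varphi)$ be the left side of (1.6) without its last integral. If $g=\mathbf 1_{\{\xi<u\}}$, the divergence theorem gives
$$
E_k(\varphi)-\int_\Sigma A(k)\varphi=-\mathcal I[g,G]\big(\varphi\mathbf 1_{\{\xi<k\}}\big). \tag{3.8}
$$
Here $\mathbf 1_{\{\xi<k\}}$ is understood as an increasing limit of smooth non-increasing functions. Conversely, every admissible $\Psi$ is the superposition $\int_0^\infty(-\partial_\xi\Psi)(t,x,k)\mathbf 1_{\{\xi<k\}}\,dk$.

**Existence.** Take a subsequence as in Lemma 3.1. By (3.5) and Corollary 3.3, Proposition 2.3 applies. Hence $g=\mathbf 1_{\{\xi<u\}}$ and $b=\underline b$.

Indicator functions that converge weakly to an indicator function converge strongly on bounded sets. So $u^\kappa\to u$ in measure and, by equi-integrability, in $L^1((0,T)\times K)$. Lemma 3.1 now gives (1.5). Since $b=\underline b$, we have $A(k)\ge-\mathbf 1_{\{b=0\}}(\phi(k)+s)_-$. Together with (3.8) and Lemma 2.2, this gives (1.6).

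**Uniqueness.** Let $(u^1,b^1)$ and $(u^2,b^2)$ be entropy solutions with the same data. By (3.8) for test functions vanishing near $\partial\Omega$, each $g^i=\mathbf 1_{\{\xi<u^i\}}$ is a kinetic supersolution. Choose traces $G^i$, and define $J^i,A^i,\lambda^i$ by (2.6).

Test (1.5) and (1.6) with $\varphi(t,y)\zeta_\eta(r)$ and let $\eta\to0$. Also test (1.5) with functions of $t$ alone. This shows that each solution satisfies (2.9) and
$$
A^i(k)\ge-\mathbf 1_{\{b^i=0\}}(\phi(k)+s)_- . \tag{3.9}
$$

The average $g=\frac12(g^1+g^2)$ is a kinetic supersolution with trace $\frac12(G^1+G^2)$, for which $\lambda=\min(\lambda^1,\lambda^2)$. It satisfies (2.9) with $b=\frac12(b^1+b^2)$. Since $\Phi$ is non-decreasing, (2.7) gives $\partial_tb^i\ge\Phi(\lambda)+s$, and therefore $b^i\ge\underline b$. So (3.9) implies (2.10) for the average. By Proposition 2.3, $g$ is an indicator function and $b=\underline b$. Hence $u^1=u^2$ and $b^1=b^2$.

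Uniqueness implies convergence of the whole family. Finally, (1.9) follows from (3.1), because the mass of the positive part of a measure is weakly lower semicontinuous. ∎

*Proof of Proposition 1.3.* Let $\kappa_j=2^{-4^j}$ for $j\ge1$. The intervals $I_j=[\kappa_j^{-1/2},7\kappa_j^{-1}]$ satisfy $\min I_{j+1}\ge2\max I_j$. Put $c_j=0$ for even $j$ and $c_j=1$ for odd $j$. Choose a smooth function $c$ with values in $[0,1]$, such that $c=c_j$ on $I_j$ and $uc'(u)$ is bounded. With $\theta$ the polar angle, set
$$
f(x,u)=u\,x+u\,c(u)\,x^\perp,\qquad s=1+\cos\theta .
$$
The existence and comparison results for (1.2) also hold for this Lipschitz flux.

Let $E=\kappa^{-1}e^{(|x|^2-1)/(2\kappa)}$ and $w=(|x|^2+6t)E$. Since $w$ is radial, the rotational part of the flux does not contribute, and for $\kappa\le1$,
$$
\mathcal R[w]=(6-2|x|^2-4\kappa)E\ge0,\qquad s[w]=2\ge s .
$$
Thus $u^\kappa\le7E$ for $t\le1$. The mass outside $\{1-|x|<\kappa^{2/3}\}$ is then exponentially small, and the mass carried by $\{u^\kappa<\kappa^{-1/2}\}$ is $O(\kappa^{1/6})$. For $\kappa=\kappa_j$, all but $o(1)$ of the mass therefore lies where $c(u^\kappa)=c_j$.

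Let $\psi$ be a smooth function equal to $e^{i\theta}$ for $|x|\ge\frac12$, and put $F_j(t)=\int u^{\kappa_j}\psi$. By (3.3),
$$
F_j'=\pi+ic_jF_j+o(1),\qquad F_j(0)=0 .
$$
So $F_j(1)$ tends to $\pi$ along even $j$, and to $-i\pi(e^{i}-1)\ne\pi$ along odd $j$. ∎

## 4. The inner problem

We prove Proposition 2.1, suppressing $y$ and, where possible, $t$. The first two steps do not use the positivity of $\beta$.

**Step 1: Mass and dissipation.** Let $L>\max k$. Kato's inequality gives
$$
\frac d{dt}\int_0^\ell(W-L)_+\le(\phi(L)+\sigma)_+\le C,
$$
which proves the first bound in (2.3).

Put $\Lambda(\xi)=\int_0^\xi\omega$ and $H(\xi)=\int_0^\xi\Lambda$. Then $\Lambda$ is bounded and $0\le H(\xi)\le C\xi$. Testing (2.2) with $\Lambda(W)-\Lambda(k)$, which vanishes at $r=\ell$, gives
$$
\begin{aligned}
&\frac d{dt}\int_0^\ell\big[H(W)-\Lambda(k)W\big]+\kappa\int_0^\ell\omega(W)|\partial_rW|^2\\
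&\qquad=\sigma\big[\Lambda(W(t,0))-\Lambda(k)\big]-\int_{W(t,0)}^{k}\omega\,\phi\,d\xi-\omega(k)\dot k\int_0^\ell W .
\end{aligned}
$$
The right side is bounded. Hence $e(t)=\int_0^\ell\omega(W)|\partial_rW|^2$ satisfies
$$
\int_{t_0}^{t_1}e\,dt\le C/\kappa. \tag{4.1}
$$
The Cauchy–Schwarz inequality gives the second bound in (2.3).

**Step 2: Total variation.** Let $X(t)=\int_0^\ell|\partial_rW|$, so that $W\le k+X$. Since $\omega(\xi)\ge(1+\xi)^{-3/2}$ and the mass is bounded,
$$
X\le e^{1/2}\Big(\int_0^\ell(1+W)^{3/2}\Big)^{1/2}\le Ce^{1/2}(1+X)^{1/4}.
$$
Thus $X\le C(1+e^{2/3})$. By (4.1) and Hölder's inequality, $\int X\,dt\le C\kappa^{-2/3}$. This is the third bound in (2.3).

**Step 3: A weighted entropy inequality.** Put $v=(k-W)_+$ and $P=\phi(k)-j$, so that $\partial_t(k-W)=\dot k+\partial_rP$. Let $\vartheta\ge0$ belong to $H^1_{t,r}$, with $\vartheta=0$ at $r=0$ and $\vartheta=1$ at $r=\ell$. We claim that
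$$
\frac d{dt}\int_0^\ell v\vartheta+\kappa\big(\partial_rW(t,\ell)\big)_+\le\int_{\{W<k\}}\big(\dot k\,\vartheta+v\,\partial_t\vartheta-P\,\partial_r\vartheta\big)\,dr. \tag{4.2}
$$

For almost every $t$, the function $W(t,\cdot)$ is $C^1$. Integrate $\partial_r(P\vartheta)$ over each component of $\{W<k\}$. An endpoint at $r=0$ contributes nothing. At every other endpoint $W=k$, so $P=-\kappa\,\partial_rW$. This is non-positive at right endpoints and non-negative at left endpoints. If $\partial_rW(t,\ell)>0$, then $\ell$ is a right endpoint. Summing over the components proves (4.2).

**Step 4: The layer keeps its mass.** Let $\vartheta(r)=\vartheta_0(r/\ell)$, where $\vartheta_0$ is smooth and non-decreasing, vanishes on $[0,\frac14]$, and equals $1$ on $[\frac34,1]$. Put $q=\phi(k)-\phi(W\wedge k)$. Then $P\mathbf 1_{\{W<k\}}=q+\kappa\,\partial_rv$. Since $v$ is bounded and vanishes at $t_0$, (4.2) gives
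$$
\int_{t_0}^t\!\!\int_0^\ell q\,\vartheta'\le C(\ell+\kappa/\ell).
$$
On the other hand,
$$
\frac d{dt}\int_0^\ell W(1-\vartheta)=\sigma+\int_0^\ell\phi(W)\vartheta'-\kappa\int_0^\ell W\vartheta'',
$$
and $\phi(W)=\phi(W\vee k)-q\ge\Phi(k)-q$. For small $\kappa$, the support of $\Theta^\kappa$ lies in $\{\vartheta=0\}$. The mass variable (1.10) therefore satisfies
$$
m(t,\ell)\ge\beta(t)-C(\ell+\kappa/\ell^2)\ge\delta/2 \tag{4.3}
$$
for small $\kappa$, because $\kappa/\ell^2=\kappa^{1/5}$.

**Step 5: Localization in the mass variable.** Let $\vartheta_1$ be smooth with values in $[0,1]$, with $\vartheta_1(0)=0$ and $\vartheta_1=1$ on $[\delta/2,\infty)$. By (4.3), we may take $\vartheta=\vartheta_1(m)$ in (4.2). We have
$$
\partial_rm=W,\qquad\partial_tm=j+\sigma .
$$
This weight can vary rapidly where $W$ is large, but (4.2) only involves the set $\{W<k\}$. On that set the integrand is bounded by $C(1+\kappa|\partial_rW|)$, and $\omega(W)$ is bounded below. Integrating in time and using the second bound in (2.3), we find
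$$
\int_{t_0}^{t_1}\kappa\big(\partial_rW(t,\ell)\big)_+dt\le C\big(\ell+\sqrt{\kappa\ell}\big)\le C\ell .
$$
This proves (2.4). ∎

## 5. Rigidity of the outer problem

We prove Proposition 2.3 in three stages. We first construct traces. We then show that powers of a kinetic supersolution satisfy the same inequality, with powers of the trace as boundary values. Finally, we let the exponent tend to infinity.

### 5.1. Weak traces

*Proof of Lemma 2.2.* For admissible $\Psi$,
$$
\mathcal I\big((1-\zeta_\eta)\Psi\big)=\mathcal I[g,G_\eta](\Psi)+O(\eta). \tag{5.1}
$$
The left side has no boundary term and is non-positive. It does not increase when $1-\zeta_\eta$ is replaced by a larger function of the same form, because the difference of the two test functions is admissible.

Given two cutoffs and $\eta>0$, we have $\tilde\zeta_{\eta'}\le\zeta_\eta$ for all small $\eta'$. So the bounded quantities in (5.1) converge as $\eta\to0$, and the limit does not depend on the cutoff. The boundary values of admissible functions span a dense subspace of $L^1(\Sigma\times\mathbb R_+)$. Hence $\phi'G_\eta$ has a weak-$*$ limit independent of the cutoff. Any weak-$*$ cluster point $G$ of $G_\eta$ is a profile and satisfies (2.5). Then (5.1) gives $\mathcal I[g,G]\le0$.

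Let $g^{\rm in}$ be a weak-$*$ cluster point of $\tau^{-1}\int_0^\tau g\,dt$. Test with $(1-t/\tau)_+\Psi(x,\xi)$, after smoothing in time. This gives
$$
\int_0^kg^{\rm in}\,d\xi\ge u_0\wedge k
$$
for almost every $x$ and all $k$. Taking $k=u_0(x)$ shows that $g^{\rm in}=1$ on $\{\xi<u_0\}$. Since $1-g\ge0$, the last assertion follows. ∎

### 5.2. Powers of a supersolution

**Lemma 5.1.** *Let $g$ be a kinetic supersolution with trace $G$. Then $\mathcal I[g^N,G^N](\Psi)\le0$ for every integer $N\ge1$ and every admissible $\Psi$.*

*Proof.* The case $N=1$ is part of Lemma 2.2. Assume the claim for $N$. By a partition of unity in $x$, we may suppose that $\Psi$ is supported in a boundary chart with coordinates $(z,r)$ and volume element $\mathsf j(z,r)\,dz\,dr$. An interior chart is treated in the same way, without the boundary term.

Extend $f$ smoothly to negative $\xi$, and put $g=1$ there. Since $D$ is tangent to $\{\xi=0\}$, the supersolution property says that, in the chart,
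$$
\langle Dg,\psi\rangle=-\mathcal I(\psi/\mathsf j)\ge0 \tag{5.2}
$$
for every test function $\psi$ that is supported in $\{t>0,\ r>0\}$ and non-increasing in $\xi$ on $[0,\infty)$.

Define
$$
g_\varepsilon(t,z,r,\xi)=\int g(t+\varepsilon t',z+\varepsilon z',r+\varepsilon r',\xi-\varepsilon\xi')\,\varrho(t',z',r',\xi'),
$$
where $\varrho$ is a product mollifier supported in $0<t',r',\xi'<1$. Then $g_\varepsilon$ is a smooth profile on the support of $\Psi$, so $g_\varepsilon\Psi$ is admissible. The induction hypothesis gives
$$
\int g^Ng_\varepsilon D\Psi+\int g^N\Psi\,Dg_\varepsilon+\int\mathbf 1_{\{\xi<u_0\}}(g_\varepsilon\Psi)|_{t=0}-\int_{\Sigma\times\mathbb R_+}\phi'G^Ng_\varepsilon\Psi\le0. \tag{5.3}
$$

Friedrichs' lemma [9, Lemma II.1] states that, for a smooth vector field $D$ and a bounded function $g$, the commutator $Dg_\varepsilon-(Dg)_\varepsilon$ tends to zero in $L^1_{\rm loc}$. It applies up to $t=0$ and $r=0$, because the mollifier only samples interior points. Thus the second integral in (5.3) equals $\langle Dg,\psi_\varepsilon\rangle+o(1)$, where
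$$
\psi_\varepsilon(t,z,r,\xi)=\int\big(\mathsf j\,g^N\Psi\,\mathbf 1_{\{t,r,\xi>0\}}\big)(t-\varepsilon t',z-\varepsilon z',r-\varepsilon r',\xi+\varepsilon\xi')\,\varrho .
$$
This function is supported in $\{t>0,\ r>0\}$ and is non-increasing in $\xi\ge0$. By (5.2), the second integral has non-negative lower limit.

The first integral in (5.3) tends to $\int g^{N+1}D\Psi$. By the last assertion of Lemma 2.2, the third tends to $\int\mathbf 1_{\{\xi<u_0\}}\Psi|_{t=0}$. In the fourth, transfer the mollification in $(t,z,\xi)$ to the fixed function $\mathsf j\,\phi'G^N\Psi$, where it converges in $L^1$. What remains of $g_\varepsilon$ is a normal average as in (2.5). So the fourth integral tends to $\int\phi'G^{N+1}\Psi$, and the claim holds for $N+1$. ∎

### 5.3. The lower edge carries all the mass

*Proof of Proposition 2.3.* Let $\underline u=|\{\xi>0:g=1\}|$, so that $\underline u\le u$. As $N\to\infty$, we have $g^N\to\mathbf 1_{\{\xi<\underline u\}}$ and $G^N\to\mathbf 1_{\{\xi<\lambda\}}$ almost everywhere.

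Pass to this limit in Lemma 5.1 with $\Psi=\vartheta(t)\zeta(\xi/L)$, where $\vartheta\ge0$, and then let $L\to\infty$. The term containing $\operatorname{div}_xf$ is bounded by $C|\{\underline u>cL\}|$ for some $c>0$, so it vanishes in the limit. For almost every $t$, we obtain
$$
\int_\Omega\underline u(t)\ge\int_\Omega u_0-\int_0^t\!\!\int_{\partial\Omega}\phi(\lambda). \tag{5.4}
$$

We claim that
$$
\phi(\lambda)+s\le\partial_t\underline b\quad\text{almost everywhere on }\Sigma. \tag{5.5}
$$
Since $\partial_t\underline b\ge\Phi(\lambda)+s$, this holds wherever $\phi(\lambda)=\Phi(\lambda)$, and in particular where $\lambda=\infty$. Fix a point at which $\lambda<\infty$ and (2.10) holds. We first show that, for $k>\lambda$,
$$
A\ge0\ \text{ on }[\lambda,k]\quad\Longrightarrow\quad\phi(k)\ge\phi(\lambda). \tag{5.6}
$$

Let $\lambda<k'<k$. On $[k',k]$ the function $1/(1-G)$ is positive, bounded and non-increasing. By the second mean value theorem, there is $k''\in[k',k]$ such that
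$$
\phi(k)-\phi(k')=\int_{k'}^k\frac{\partial_\xi A}{1-G}\,d\xi=\frac{A(k'')-A(k')}{1-G(k')}\ge-\|\omega\|_\infty(k'-\lambda).
$$
The last step uses $A(k'')\ge0$ and $|A(k')|\le\|\omega\|_\infty(k'-\lambda)(1-G(k'))$. Letting $k'\downarrow\lambda$ proves (5.6).

There are now three cases.

- If $\underline b>0$, then (2.10) and (5.6) give $\phi(\lambda)=\Phi(\lambda)$.
- If $\phi(\lambda)+s>0$, let $[\lambda,k_1)$ be the maximal interval on which $\phi+s>0$. By (2.10) and (5.6), $\phi\ge\phi(\lambda)$ on this interval. Continuity forces $k_1=\infty$, so again $\phi(\lambda)=\Phi(\lambda)$.
- If $\underline b=0$ and $\phi(\lambda)+s\le0$, then (5.5) holds because $\partial_t\underline b=0$ almost everywhere on $\{\underline b=0\}$.

This proves (5.5). Combining it with (5.4) and (2.9) gives
$$
\int_\Omega\underline u(t)+\int_{\partial\Omega}\underline b(t)\ge\int_\Omega u_0+\int_{\partial\Omega}b_0+\int_0^t\!\!\int_{\partial\Omega}s=\int_\Omega u(t)+\int_{\partial\Omega}b(t).
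$$
On the other hand, $\underline u\le u$. Also $\underline b\le b$, by (2.7), (2.9) and the minimality of $\underline b$. Both inequalities must therefore be equalities. Since $g\ge\mathbf 1_{\{\xi<\underline u\}}$ and $\int g\,d\xi=\underline u$, we conclude that $g=\mathbf 1_{\{\xi<u\}}$. ∎
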